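\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{A Short Proof of the Ocone-Karatzas Formula for Functions of Bounded Variation on the Classical Wiener Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, using only basic It\^o calculus, of the integral representation of $BV$ functions on the Wiener space due to Pratelli and Trevisan. The argument also shows that the It\^o integrand of every random variable in $L\log^{1/2}L$ is integrable, which answers a question in their paper.
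\end{abstract}

\section{Introduction}

The theory of functions of bounded variation ($BV$) on Wiener spaces goes back to M.~Fukushima and M.~Hino \cite{F,FH}, and was recast in analytic terms by L.~Ambrosio, M.~Miranda, S.~Maniglia and D.~Pallara \cite{AMMP}. On the classical Wiener space $(\Omega,\mathcal A,\Prob)$, the derivative $Df$ of a $BV$ function may be viewed as a finite signed measure on $\Omega\times[0,T]$. It can be singular with respect to $\Prob\otimes\lambda$, where $\lambda$ denotes Lebesgue measure.

M.~Pratelli and D.~Trevisan \cite{PT} proved that the singularity disappears on the predictable $\sigma$-algebra of the uncompleted filtration. There $Df$ has a density $H$, and
\[ f=\E[f]+\int_0^T H_s\,dW_s . \]
This extends the formula of J.~M.~C.~Clark \cite{C}, D.~Ocone \cite{O} and I.~Karatzas, D.~Ocone and J.~Li \cite{KOL}. Our aim is to give a simpler proof of it, under the same hypotheses (Theorem \ref{thm-main}).

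The task is to identify $H$ with the integrand $F$ in the It\^o representation of $f$. For $f\in L^2(\Prob)$ this follows from the It\^o isometry, as noted in \cite{PT}. A general $BV$ function, however, is only assumed to lie in $L\log^{1/2}L$. One must then show that $F$ is $\Prob\otimes\lambda$-integrable, and pass to the limit in a stopped form of the isometry.

The proof in \cite{PT}, which is the only one known to us, treats these two points separately. For the first, it combines the approximation theorem for $BV$ functions of \cite{FH,AMMP}, the Clark-Ocone formula for smooth functions, and the Burkholder-Gundy good-$\lambda$ inequality. For the second, it proves a martingale convergence theorem in the Orlicz norm.

We use none of these four results, and we never approximate $f$ by smooth functions. If $u$ is bounded and predictable, the maximum of $N=\int u\,dW$ has Gaussian tails, so its product with $f$ is integrable. Hence the left side of the stopped isometry
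\[ \E[fN_\tau]=\E\Big[\int_0^\tau u_sF_s\,ds\Big] \]
is dominated, uniformly in $\tau$. This settles both points at once: the choice $u=\sgn F$ shows that $F$ is integrable, and the choice of an elementary $u$ identifies $F$ with the density of $Df$.

We keep from \cite{PT} the comparison of two measures on elementary processes, the stopping of $F$, and the pairing of $L\log^{1/2}L$ with Gaussian tails. What we add is to apply this pairing to the maximum of a general integral $\int u\,dW$, so that $u$ may depend on $F$. The tail bound is the classical Bernstein inequality for martingales. Testing a martingale against its own signs is also a known device. In discrete time, see B.~De~Meyer's treatment \cite{DM} of the bound of J.-F.~Mertens and S.~Zamir \cite{MZ} for the variation of a bounded martingale.

Section \ref{sec-2} contains the definitions and the only estimate we need, Lemma \ref{lem-dom}. The formula is proved in Section \ref{sec-3}. Section \ref{sec-4}, which the proof does not use, records some by-products. Numbered statements of \cite{PT} are quoted from the arXiv version.

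\section{Notation and preliminary results}\label{sec-2}

\subsection{It\^o calculus}

Throughout, $T>0$ is fixed, $\Omega=C_0([0,T])$ is the space of continuous real paths starting at $0$, $\mathcal A$ is its Borel $\sigma$-algebra, $\Prob$ is the Wiener measure and $W$ is the coordinate process. We set $\cF_t=\sigma(W_r:r\le t)$, so that $\cF_T=\mathcal A$, and we let $(\cF^\Prob_t)$ be the augmentation of $(\cF_t)$ by the $\Prob$-null sets. Martingales, stopping times and predictable processes refer to $(\cF_t^\Prob)$.

We use the It\^o isometry, optional stopping, the maximal inequality for positive supermartingales, and the representation theorem for Brownian martingales in the following standard form \cite[Ch.~V, Theorem 3.4]{RY}.

\begin{theorem}\label{thm-ito}
If $f\in L^1(\Prob)$, there is a predictable process $F$, with $\int_0^TF_s^2\,ds<\infty$ a.s., such that
\[ M_t=\E[f]+\int_0^tF_s\,dW_s,\qquad 0\le t\le T, \]
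is a continuous version of the martingale $\E[f\mid\cF^\Prob_t]$. In particular, $M_T=f$ a.s.
\end{theorem}

We call $F$ the \emph{It\^o integrand} of $f$. The theorem is just the localized form of It\^o's $L^2$ theorem, and it gives no bound on any moment of $F$.

\subsection{The space $L\log^{1/2}L$}

A random variable $f$ belongs to $L\log^{1/2}L$ if
\[ \E\Big[|f|\sqrt{\log^+|f|}\Big]<\infty . \]
This is the space defined in \cite{PT} by the Young function $A_{1/2}(x)=\int_0^{|x|}\log^{1/2}(1+s)\,ds$, because $A_{1/2}(x/k)\sim k^{-1}x\sqrt{\log x}$ as $x\to+\infty$, for each $k>0$.

\begin{lemma}\label{lem-dom}
Let $f\in L\log^{1/2}L$ and let $u$ be predictable, with $|u|\le1$. Put $N_t=\int_0^tu_s\,dW_s$ and $N^*=\sup_{t\le T}|N_t|$. Then
\[ \E\big[|f|N^*\big]\le C(f):=2\sqrt T\,\Big(\E\Big[|f|\sqrt{\log^+|f|}\Big]+\sqrt\pi\Big)<\infty . \]
\end{lemma}

\begin{proof}
Let $a>0$ and $\theta=a/T$. The positive supermartingale $\exp\big(\theta N_t-\frac{\theta^2}{2}\int_0^tu_s^2\,ds\big)$ starts at $1$ and exceeds $e^{a^2/(2T)}$ whenever $N_t>a$. The maximal inequality, applied for $u$ and for $-u$, gives Bernstein's bound
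\[ \Prob(N^*>a)\le 2e^{-a^2/(2T)} . \]
Distinguishing whether or not $|f|$ exceeds $e^{a^2/(4T)}$, we get
\[ \E\big[|f|\,I_{\{N^*>a\}}\big]\le \E\Big[|f|\,I_{\{a^2<4T\log^+|f|\}}\Big]+2e^{-a^2/(4T)} . \]
Integration over $a\in\,]0,\infty[$ gives the claim.
\end{proof}

\subsection{$BV$ functions}

We call $g$ \emph{smooth} if $g=\phi(W_{r_1},\dots,W_{r_m})$, with $\phi\in C^1_b(\R^m)$ and $r_i\in[0,T]$. Since $W_0=0$, using increments of $W$ instead, as in \cite{PT}, gives the same class. For $h(t)=\int_0^th'(s)\,ds$ with $h'\in L^2(0,T)$, let
\[ \partial_hg=\sum_{i=1}^m\partial_i\phi(W_{r_1},\dots,W_{r_m})\,h(r_i),\qquad
\partial_h^*g=\partial_hg-g\int_0^Th'(s)\,dW_s . \]
The following is Definition 4 of \cite{PT}.

\begin{definition}
A function $f\in L\log^{1/2}L$ is $BV$ if there is an $L^2(0,T)$-valued measure $Df$ on $(\Omega,\mathcal A)$, with finite total variation $|Df|$, such that
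\begin{equation}\label{eq-ibp}
\int_\Omega g\,d\langle Df,h'\rangle_2=-\E[f\,\partial_h^*g]
\end{equation}
for all smooth $g$ and all $h$ as above.
\end{definition}

To view $Df$ on the product space, write its polar decomposition $Df=\sigma.|Df|$, where $\sigma$ takes values in the unit ball of $L^2(0,T)$. As an element of $L^2(|Df|;L^2(0,T))=L^2(|Df|\otimes\lambda)$, $\sigma$ is a function of $(\omega,s)$. The measure on $\Omega\times[0,T]$ with which $Df$ is identified in \cite{PT} is
\[ \mu_f=\sigma.(|Df|\otimes\lambda). \]
By the Cauchy-Schwarz inequality, its total variation is at most $\sqrt T\,|Df|(\Omega)$. By Fubini's theorem, the left side of \eqref{eq-ibp} equals $\int g(\omega)h'(s)\,\mu_f(d\omega,ds)$.

\section{Ocone-Karatzas formula for $BV$ functions}\label{sec-3}

\subsection{Strictly predictable processes}\label{sec-pred}

The \emph{strictly predictable} $\sigma$-algebra $\cP$ on $\Omega\times[0,T]$ is generated by the sets $A\times\,]s,t]$ with $A$ in the uncompleted $\sigma$-algebra $\cF_s$. We call a process \emph{elementary} if it has the form
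\begin{equation}\label{eq-elem}
u=g\,I_{]s,t]},\qquad g=\phi(W_{r_1},\dots,W_{r_m})\ \text{smooth},\qquad r_1,\dots,r_m\le s\le t\le T .
\end{equation}
Two routine facts follow from the monotone class theorem.

\begin{itemize}
\item[(a)] A predictable process is $\Prob\otimes\lambda$-a.e.\ equal to a $\cP$-measurable one. Indeed, this holds for the indicator of $A\times\,]s,t]$ with $A\in\cF_s^\Prob$, since $A$ differs from a set of $\cF_s$ by a null set.

\item[(b)] Two finite signed measures on $\cP$ are equal if they vanish on $\Omega\times\{0\}$ and give the same integral to each elementary process. Indeed, the elementary processes are bounded, are stable under products and generate $\cP$, and the choice $u=I_{]0,T]}$ shows that the total masses agree.
\end{itemize}

\subsection{Statement and proof of the main result}

\begin{theorem}[{\cite[Theorem 16]{PT}}]\label{thm-main}
If $f$ is $BV$, then $\mu_f$ is absolutely continuous with respect to $\Prob\otimes\lambda$ on $\cP$. Every version $H$ of the density satisfies $\int_0^TH_s^2\,ds<\infty$ a.s.\ and
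\[ f=\E[f]+\int_0^TH_s\,dW_s . \]
\end{theorem}

\begin{proof}
Take $M$ and $F$ from Theorem \ref{thm-ito}. By (a), we may assume that $F$ is $\cP$-measurable. The stopping times
\[ \tau_n=T\wedge\inf\Big\{t:\int_0^tF_r^2\,dr\ge n\Big\} \]
increase, and almost surely they equal $T$ for $n$ large.

Let $u$ be bounded and predictable, and let $N_t=\int_0^tu_r\,dW_r$. We have $|fN_{\tau_n}|\le|f|N^*$, which is integrable by Lemma \ref{lem-dom} applied to a multiple of $u$. Therefore
\begin{equation}\label{eq-key}
\E[fN_{\tau_n}]=\E[M_{\tau_n}N_{\tau_n}]=\E\Big[\int_0^{\tau_n}u_rF_r\,dr\Big].
\end{equation}
The first equality is conditioning on $\cF^\Prob_{\tau_n}$. The second follows from $\E[N_{\tau_n}]=0$ and the It\^o isometry, which applies because $\int_0^{\tau_n}F_r^2\,dr\le n$.

First take $u=\sgn F$ in \eqref{eq-key}. Monotone convergence and Lemma \ref{lem-dom} give
\begin{equation}\label{eq-int}
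\E\Big[\int_0^T|F_r|\,dr\Big]\le\E\big[|f|N^*\big]\le C(f)<\infty .
\end{equation}
Now, for any bounded predictable $u$, dominated convergence applies at both ends of \eqref{eq-key}, and
\begin{equation}\label{eq-dual}
\E\Big[f\int_0^Tu_r\,dW_r\Big]=\E\Big[\int_0^Tu_rF_r\,dr\Big].
\end{equation}

Next take $u=g\,I_{]s,t]}$ as in \eqref{eq-elem}, and $h'=I_{]s,t]}$. Since $h$ vanishes on $[0,s]$, we have $\partial_hg=0$, and so $-\partial_h^*g=g\,(W_t-W_s)=\int_0^Tu_r\,dW_r$. By \eqref{eq-ibp} and \eqref{eq-dual},
\[ \int u\,d\mu_f=\int uF\,d(\Prob\otimes\lambda). \]
The measure $F.(\Prob\otimes\lambda)$ is finite by \eqref{eq-int}, and neither it nor $\mu_f$ charges $\Omega\times\{0\}$. By (b), $\mu_f=F.(\Prob\otimes\lambda)$ on $\cP$. This proves the absolute continuity. Any version $H$ of the density equals $F$ outside a $\Prob\otimes\lambda$-null set, so the remaining assertions follow from Theorem \ref{thm-ito}.
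\end{proof}

\section{Applications}\label{sec-4}

In \cite[Remark 19]{PT} it is left open whether the It\^o integrand is integrable when $f$ is only assumed to lie in $L\log^{1/2}L$. The proof above shows that it is, with respect to $\Prob\otimes\lambda$. It also yields the estimate of \cite[Lemma 18]{PT}, which was the main step of the original argument, as a corollary.

\begin{proposition}\label{prop-int}
Let $f\in L\log^{1/2}L$ have It\^o integrand $F$. Then $F\in L^1(\Prob\otimes\lambda)$, with norm at most $C(f)$, and \eqref{eq-dual} holds for every bounded predictable $u$. If $f$ is $BV$, then also
\[ \E\Big[\int_0^T|F_s|\,ds\Big]\le\sqrt T\,|Df|(\Omega). \]
\end{proposition}

\begin{proof}
The measure $Df$ played no part in the derivation of \eqref{eq-int} and \eqref{eq-dual}. If $f$ is $BV$, the left side above is the total variation of the restriction of $\mu_f$ to $\cP$, which does not exceed that of $\mu_f$.
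\end{proof}

The exponent $1/2$ in the first assertion cannot be lowered.

\begin{example}
Let $T=1$ and $f=\phi(W_1)$, where $\phi(x)=x^{-2}e^{x^2/2}$ for $x\ge1$ and $\phi(x)=0$ otherwise. Then $f$ is integrable and, for $0<\alpha<1/2$,
\[ \E\big[f(\log^+f)^\alpha\big]\le\int_1^\infty x^{2\alpha-2}\,dx<\infty,
\qquad \E[fW_1]=\frac1{\sqrt{2\pi}}\int_1^\infty\frac{dx}{x}=\infty . \]
For $0<t<1$ we have $M_t=v(t,W_t)$, where $v(t,\cdot)$ is the convolution of $\phi$ with the centred Gaussian density of variance $1-t$. Since this variance is less than $1$, we may differentiate under the integral sign. With $\Delta_t=W_1-W_t$, It\^o's formula then gives, for a.e.\ $t$,
\[ F_t=\partial_xv(t,W_t)=\frac{\E[f\Delta_t^+\mid\cF_t]-\E[f\Delta_t^-\mid\cF_t]}{1-t}\quad\text{a.s.} \]
Write $\Delta_t=(1-t)W_1-\beta_t$, where $\beta_t=W_t-tW_1$ is independent of $W_1$, so that $f|\beta_t|$ is integrable. As $W_1>0$ wherever $f\ne0$,
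\[ f\Delta_t^-\le f|\beta_t|,\qquad f\Delta_t^+\ge(1-t)fW_1-f|\beta_t| . \]
Thus $f\Delta_t^-$ is integrable and $f\Delta_t^+$ is not. Hence $\E[|F_t|]=\infty$ for a.e.\ $t\in\,]0,1[$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AMMP} L.~Ambrosio, M.~Miranda Jr., S.~Maniglia, D.~Pallara, $BV$ functions in abstract Wiener spaces, \emph{J. Funct. Anal.} 258 (2010), 785--813.

\bibitem{C} J.~M.~C.~Clark, The representation of functionals of Brownian motion by stochastic integrals, \emph{Ann. Math. Statist.} 41 (1970), 1282--1295.

\bibitem{DM} B.~De~Meyer, The maximal variation of a bounded martingale and the central limit theorem, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 34 (1998), 49--59.

\bibitem{F} M.~Fukushima, $BV$ functions and distorted Ornstein Uhlenbeck processes over the abstract Wiener space, \emph{J. Funct. Anal.} 174 (2000), 227--249.

\bibitem{FH} M.~Fukushima, M.~Hino, On the space of $BV$ functions and a related stochastic calculus in infinite dimensions, \emph{J. Funct. Anal.} 183 (2001), 245--268.

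\bibitem{KOL} I.~Karatzas, D.~Ocone, J.~Li, An extension of Clark's formula, \emph{Stochastics Stochastics Rep.} 37 (1991), 127--131.

\bibitem{MZ} J.-F.~Mertens, S.~Zamir, The maximal variation of a bounded martingale, \emph{Israel J. Math.} 27 (1977), 252--276.

\bibitem{O} D.~Ocone, Malliavin's calculus and stochastic integral representations of functionals of diffusion processes, \emph{Stochastics} 12 (1984), 161--185.

\bibitem{PT} M.~Pratelli, D.~Trevisan, Functions of bounded variation on the classical Wiener space and an extended Ocone-Karatzas formula, \emph{Stochastic Process. Appl.} 122 (2012), 2383--2399; arXiv:1109.5071.

\bibitem{RY} D.~Revuz, M.~Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, Berlin, 1999.

\end{thebibliography}

\end{document}
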